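\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\lev}{{\rm lev}}
\newcommand{\res}{{\rm res}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\title{Existence and embeddings of perfect deletion-correcting codes over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $q$-ary code of length $n$ is a perfect $s$-deletion-correcting code if every word of length $n-s$ is a subsequence of exactly one codeword. The existence problem for these codes goes back to Levenshtein. In this paper we solve it for all $n$ and $s$ when the alphabet is large, by turning it into a sequence of hypergraph decomposition problems. We first reduce the local divisibility conditions to congruences modulo $s+1$. Next we show that the codewords with repeated letters are numerous enough to satisfy these congruences, whatever $q$ is. Lastly, we construct finite partial codes whose copies tile the whole space. It follows that a perfect $s$-deletion-correcting code of length $n$ exists for all $n>s\ge1$ and all sufficiently large $q$, with no congruence condition on $q$. Moreover, every $s$-deletion-correcting code of length $n$ extends to a perfect one over each sufficiently large alphabet, unless $(n,s)=(3,1)$, where this is false.
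\end{abstract}

\section{Introduction}

When a receiver loses synchronization, some symbols disappear and their positions remain unknown. Codes correcting such deletions were introduced by Levenshtein \cite{L66}, and they are now also studied for packet transmission and DNA storage. An $s$-deletion-correcting code of length $n$ is called \emph{perfect} if each word of length $n-s$ arises from exactly one codeword by $s$ deletions. Such a code is at once a packing and a covering of the output space; see \cite{XSG} for recent work on coverings. Unlike Hamming spheres, deletion spheres vary in size, so no simple counting condition predicts when a perfect code exists.

The existence problem was raised by Levenshtein \cite{L92}. He proved that the binary Varshamov--Tenengolts codes are perfect, and he constructed perfect single-deletion-correcting codes of length three for all $q$ and of length four for even $q$. Wang and Ji \cite{WJ} treated length four for odd $q$. For $s=n-2$, directed designs were used by Bours \cite{Bours} and Mahmoodi \cite{Mah} for lengths four and five, by Yin \cite{Yin} and Shalaby {\sl et al.} \cite{SWY} for length six, and by Wang and Yin \cite{WY} for length seven. Further constructions and results on the possible sizes appear in \cite{Klein,CGL}. Keevash's theory of directed designs \cite{Kdir} applies to the variant in which no word may repeat a letter, where $q$ must satisfy divisibility conditions. For the original problem, apart from the trivial case $s=n-1$, we know of no pair $(n,s)$ with $n\ge8$ for which existence over all large alphabets had been proved.

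Our starting point is the method of Wang {\sl et al.} \cite{WWSG} for multiply constant-weight codes, which builds on \cite{LW,Chee}. They read an optimal code off a decomposition of an edge-colored complete digraph. The colors record the roles that a pair of points plays in a codeword, and auxiliary colors enforce side conditions. We record in the same way the role that a set of $m$ letters plays in a codeword, for $m=1,2,\ldots,n-s$ in turn. The side condition is now that the decomposition at stage $m$ must leave a divisible remainder for stage $m+1$. This paper contributes the following.

\begin{itemize}
\item We prove that a perfect $s$-deletion-correcting code of length $n$ exists for all $n>s\ge 1$ and all $q\ge q_0(n)$ (Theorem~\ref{main}).
\item We prove that, for $(n,s)\ne(3,1)$, any given code is contained in a perfect code over every sufficiently large alphabet (Theorem~\ref{embed}). The exception is necessary (Remark~\ref{exception}).
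\item We explain why no condition on $q$ appears. At each set of letters only certain congruences modulo $s+1$ have to be met (Proposition~\ref{local}), and a rearrangement inequality shows that enough codewords are available to meet them (Lemma~\ref{capacity}).
\end{itemize}

Section II fixes the terminology and quotes the decomposition theorem that we use. Section III analyzes the divisibility conditions, and Section IV shows how to satisfy them locally. Section V builds the finite ingredients, which are assembled into perfect codes in Section VI. Section VII concludes the paper.

\section{Definitions and Notations}

\subsection{Deletion-correcting Codes}

Fix $n>s\ge1$, put $t=n-s$, and write $[k]=\{1,\ldots,k\}$. Letters are taken from an infinite set $\Omega$. A letter is \emph{new} if it occurs in none of the objects already chosen. A \emph{copy} of an object is its image under a permutation of $\Omega$.

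For a word $v$, let $|v|$ be its length and $\supp(v)$ its set of letters. Its \emph{rank} is $\rk(v)=|\supp(v)|$ and its \emph{excess} is $\ex(v)=|v|-\rk(v)$. A letter of $v$ is \emph{single} if it occurs once, and \emph{repeated} otherwise. A subsequence of $v$ has excess at most $\ex(v)$, with equality only if it keeps all occurrences of all repeated letters. The $|v|+1$ places where a letter can be inserted are the \emph{gaps} of $v$. For a finite set $U$ of letters, the \emph{$U$-pattern} of $v$ is its orbit under the permutations of $\Omega$ that fix $U$ pointwise. For $U=\emptyset$ we say \emph{pattern}.

A word of length $t$ is a \emph{target} and a word of length $n$ is a \emph{block}. Let $D(c)$ be the set of targets that are subsequences of the block $c$. A \emph{code} is a finite set $\C$ of blocks for which the sets $D(c)$ are pairwise disjoint. It is \emph{perfect over $\Sigma$} if $\C\subseteq\Sigma^n$ and these sets partition $\Sigma^t$. The \emph{level} of a block is
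\begin{equation}\label{level}
\lev(c)=\min\{\rk(w):w\in D(c)\}\ \ge\ t-\ex(c).
\end{equation}
A block is \emph{standard} if it is obtained from a target $w$ by inserting $s$ distinct letters that are not in $w$. Its level is then $\rk(w)$.

In Sections III--V we assume that $t\ge2$ and $(n,s)\ne(3,1)$.

\subsection{Signed Families and Differences}

Let $W$ be the free abelian group on the targets. We identify a set of targets or blocks with its sum, and extend $D$ linearly to \emph{signed families}, that is, integer combinations of blocks. Let $L_m\subseteq W$ be generated by all $D(c)$ with $\lev(c)\ge m$. These groups are invariant under permutations of $\Omega$, and $L_{t+1}=0$.

Let $v\in W$ and let $U$ be a finite set of letters. Give the letters $x\in U$ distinct new \emph{partners} $x'$, and put
\[
\Delta_Uv=\prod_{x\in U}\bigl(1-(x\ x')\bigr)\,v,
\]
where $(x\ x')$ is a transposition. This is the octahedron of integral design theory \cite{GJ,W73}. Note that $\Delta_Uw=0$ for a target $w$ with $U\not\subseteq\supp(w)$, and that membership of $\Delta_Uv$ in $L_m$ does not depend on the partners. If $v(y)$ arises from $v$ by replacing distinct letters $x_1,\ldots,x_k$ with distinct new letters $y_1,\ldots,y_k$, then
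\begin{equation}\label{newton}
v(y)=\sum_{U\subseteq\{x_1,\ldots,x_k\}}(-1)^{|U|}\Delta_Uv,
\end{equation}
where $y_i$ is the partner of $x_i$. The term of $U$ depends only on the $y_i$ with $x_i\in U$.

An \emph{orthogonal array} OA$(m,k,Q)$ is a subset of a product of $k$ sets of size $Q$ in which any $m$ coordinates take each possible value exactly once. Direct products of Reed--Solomon codes give such arrays with $Q$ divisible by any prescribed positive integer.

\subsection{Decomposition of Hypergraphs}

An \emph{$r$-graph} is a family of $r$-sets, called edges. The \emph{degree} of a set is the number of edges containing it. For a nonempty $r$-graph $F$, let $g_i(F)$ be the greatest common divisor of the degrees of the $i$-sets. An $r$-graph is \emph{$F$-divisible} if, for $0\le i<r$, the degree of each $i$-set is a multiple of $g_i(F)$.

\begin{thm}[Glock, K\"uhn, Lo and Osthus \cite{GKLO}]\label{gklo}
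For every nonempty $r$-graph $F$ there is an $\varepsilon>0$ such that the following holds for large $q$. If an $r$-graph on $q$ vertices is $F$-divisible and each $(r-1)$-set has degree at least $(1-\varepsilon)q$, then its edges can be partitioned into copies of $F$.
\end{thm}

\section{Divisibility Conditions}

\subsection{Inserting Single Letters}

Attach a variable $T_\gamma$ to each gap $\gamma=0,1,\ldots$ of a word. Up to renaming the inserted letters, an insertion of $i$ new single letters is described by a monomial of degree $i$. Let $R_i$ be the group of integer forms of degree $i$. Let $I$ be the group of linear forms with coefficient sum zero, and let $I^b$ be the span of the products of $b$ elements of $I$, with $I^0=\bbZ$. We write $e_i$ for the $i$th elementary symmetric polynomial.

\begin{lem}\label{gap}
Let $\varphi$ be a homomorphism from $R_i$ to an abelian group, with $\varphi(e_i(T_{\gamma_1},\ldots,T_{\gamma_{i+s}}))=0$ for all $\gamma_1,\ldots,\gamma_{i+s}$. Then
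\[
\binom{i+s-b}{s}\varphi(T_0^{i-b}I^b)=0\qquad(0\le b\le i).
\]
In particular, all values of $\varphi$ have finite order.
\end{lem}

\begin{IEEEproof}
Take a difference in each of $\gamma_1,\ldots,\gamma_b$ and set the other indices to $0$. The last claim holds because $R_i=\sum_bT_0^{i-b}I^b$.
\end{IEEEproof}

\begin{lem}\label{torsion}
Every target of rank $m$ has a positive multiple which is an integer combination of vectors $D(c)$, with $c$ standard of level at least $m$.
\end{lem}

\begin{IEEEproof}
Let $K$ be the group of vectors having such a multiple. Then $W/K$ is torsion-free. By downward induction on $m$, all targets of rank greater than $m$ lie in $K$. We show by downward induction on $|U|$ that $\Delta_Uw\in K$ whenever $\rk(w)=m$ and $U$ is a set of single letters of $w$. The case $U=\emptyset$ is the lemma.

Erase from $w$ the $i$ single letters outside $U$, and call the result $v$. Let $w'$ arise from $v$ by inserting $i$ new single letters. By the induction hypothesis, replacing one of them with a new letter does not change $\Delta_Uw'$ modulo $K$. Hence $w'\mapsto\Delta_Uw'$ defines a homomorphism $\varphi:R_i\to W/K$. Now insert $i+s$ new single letters into $v$, which gives a standard block $c$ of level $m$. A target in $D(c)$ that does not keep all of $v$ either misses a letter of $U$ or has rank greater than $m$. So the relations $\Delta_UD(c)\in K$ are the hypothesis of Lemma~\ref{gap}, and $\varphi=0$.
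\end{IEEEproof}

A word is \emph{nested with $j$ pairs} if erasing its single letters leaves $x_1\cdots x_jx_j\cdots x_1$, where $j\ge0$ and the $x_z$ are distinct. Subsequences of nested words are nested. The next lemma removes the torsion left by Lemma~\ref{gap}. It uses the fact that a subsequence is counted once even if it occurs in two ways.

\begin{lem}\label{nested}
Let $a\ge0$, and let $\varphi$ map the patterns of nested words of length $a$ to an abelian group. Suppose that, for every nested word $P$ of length $a+s$ with at most $\lceil a/2\rceil$ pairs, the sum of $\varphi$ over the distinct subsequences of $P$ of length $a$ is zero. Then $\varphi=0$.
\end{lem}

\begin{IEEEproof}
Assume inductively that $\varphi$ vanishes on words with fewer than $j$ pairs, and put $i=a-2j$. On words with $j$ pairs, regard $\varphi$ as a homomorphism on the forms of degree $i$ in $T_0,\ldots,T_{2j}$. The words $P$ with $j$ pairs give the hypothesis of Lemma~\ref{gap}. This settles the case $i=0$, and for $i\ge1$ it gives
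\begin{equation}\label{two}
\varphi(I^i)=0,\qquad (s+1)\varphi(T_0I^{i-1})=0.
\end{equation}

Let $i\ge1$. Then $j+1\le\lceil a/2\rceil$, so we may take $P$ with $j+1$ pairs. Use variables $S_0,\ldots,S_{2j+2}$ for the gaps of $x_1\cdots x_{j+1}x_{j+1}\cdots x_1$. Put $s-1$ single letters in gap $0$, and call the other $i-1$ single letters \emph{mobile}. Their gaps are described by a monomial $f$ in the $S_\gamma$.

A subsequence of length $a$ containing all mobile letters has $2j+1$ further entries. It can contribute only if these consist of $j$ pairs, say all except that of $x_z$, and one more letter. This letter is one of the $s-1$ letters in gap $0$, or one of the two occurrences of $x_z$. The resulting words are distinct, except that the two occurrences give the same word when $z=j+1$ and the middle gap is empty. The subsequences containing all mobile letters therefore contribute
\begin{equation}\label{contribution}
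\sum_{z=1}^{j+1}\varphi\Bigl(\bigl((s-1)T_0+T_{z-1}+T_{2j+1-z}\bigr)\,\sigma_zf\Bigr)-\varphi(T_j\,\rho f).
\end{equation}
Here the substitution $\sigma_z$ sends each gap to the gap containing it after both occurrences of $x_z$ are erased, and $\rho$ agrees with $\sigma_{j+1}$ except that $\rho S_{j+1}=0$.

Take a difference in the gap of each mobile letter. The subsequences that miss a mobile letter cancel, so (\ref{contribution}) vanishes whenever $f$ is a product of $i-1$ differences $S_\gamma-S_{\gamma'}$. For such $f$ we have $\sigma_zf\in I^{i-1}$, and the sum over $z$ vanishes by (\ref{two}). Thus $\varphi(T_j\rho f)=0$. Every variable $T_\beta$ has the form $\rho(S_\gamma-S_{j+1})$, so $\varphi(T_jR_{i-1})=0$. Since $R_i=I^i+T_jR_{i-1}$, the induction is complete.
\end{IEEEproof}

\subsection{The Local Congruences}

A \emph{$U$-test} is a word $u$ of length $t-1$ with support $U$ and with at least one single letter. For $v\in W$, let $\res_u(v)\in\bbZ_{s+1}$ be the sum of the coefficients in $v$ of the targets obtained from $u$ by inserting a letter outside $U$. We call it the \emph{residue} of $v$ at $u$.

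\begin{prop}\label{local}
Let $U$ be a set of $m$ letters and let $v\in W$.
\begin{enumerate}
\item[(a)] If $1\le m\le t+1$, then $\Delta_Uv\in L_m$.
\item[(b)] Let $0\le m\le t$. If all targets with support $U$ have coefficient zero in $v$, and $\res_u(v)=0$ for all $U$-tests $u$, then $\Delta_Uv\in L_{m+1}$.
\end{enumerate}
In particular, $L_1=W$.
\end{prop}

\begin{IEEEproof}
Part (a) is trivial for $m=t+1$. We assume (a) for $m+1$ and deduce both parts for $m$. Fix the partners of $U$, and consider only words that avoid them. Let $\varphi(w)$ be the class of $\Delta_Uw$ in $W/L_{m+1}$. By (a) for $m+1$, replacing a letter outside $U$ with a new letter does not change $\varphi(w)$. So $\varphi(w)$ depends only on the $U$-pattern of $w$. Also $\varphi(D(c))=0$ whenever $\lev(c)>m$. Call an entry of a word \emph{outer} if its letter is not in $U$.

We first show that $\varphi(w)=0$ if $w$ has at least two outer entries. Write $w=bp$, where $p$ is a nested word, possibly empty, with no letter in $U\cup\supp(b)$. We use induction on $|b|$, and we may assume that $U\subseteq\supp(b)$. Put $a=|p|$, and let $P$ be as in Lemma~\ref{nested}, on new letters. Then
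\[
\ex(bP)\le t-\rk(b)-\lfloor a/2\rfloor\le t-m-1,
\]
because either $a\ge2$, or $b$ has an outer entry and $\rk(b)>m$. By (\ref{level}), $\varphi(D(bP))=0$. The targets in $D(bP)$ that do not keep all of $b$ still have at least two outer entries, so they contribute zero by induction. Lemma~\ref{nested}, applied to $p\mapsto\varphi(bp)$, gives $\varphi(w)=0$.

Next let $u$ be any word of length $t-1$ with support $U$. Inserting $s+1$ new single letters into arbitrary gaps of $u$ gives a block of level $m+1$. Comparing these blocks, we see that $\varphi$ takes the same value $\varphi_u$ on all insertions of one outer letter into $u$, and that $(s+1)\varphi_u=0$. The block $c_u=uxxy_1\cdots y_{s-1}$, with distinct new letters $x,y_1,\ldots,y_{s-1}$, satisfies
\[
\varphi(D(c_u))=s\varphi_u=-\varphi_u .
\]
It has excess $t-m$, so $\lev(c_u)\ge m$. If $u$ has no single letter, then a subsequence of excess $t-m$ needs all $t+1$ entries of $uxx$. In that case $\lev(c_u)>m$ and $\varphi_u=0$. For $v$ as in (b) we obtain $\varphi(v)=\sum_u\res_u(v)\varphi_u=0$, where $u$ ranges over the $U$-tests.

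For (a), work modulo $L_m$. The blocks $c_u$ show that every $\varphi_u$ vanishes. If $\supp(w)=U$, a standard block obtained from $w$ then shows that $\varphi(w)$ vanishes too. The last assertion is (b) with $m=0$.
\end{IEEEproof}

\section{Local Configurations}

\subsection{Traces}

Fix $m\in[t]$, an integer $q$, and a set $U$ of $m$ letters. A \emph{trace} is the $U$-pattern of a block of level $m$ whose support contains $U$. There are finitely many traces, and they take the place of the edge colors in \cite{WWSG}. For a signed family $\Phi$ of blocks of level $m$, let $\tr_U(\Phi)$ be the signed sum of the traces of those blocks whose support contains $U$.

The trace of $c$ determines which targets with support $U$ lie in $D(c)$. We say that it \emph{covers} them, and we call it \emph{idle} if it covers none. It also determines $\res_u(D(c))$ for each $U$-test $u$. We extend covering and residues linearly. An integer combination $x$ of traces has \emph{index} $N$ if it covers each target with support $U$ exactly $N$ times and
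\[
\res_u(x)\equiv Nt(q-m)\pmod{s+1}\quad\text{for every $U$-test $u$}.
\]
The vectors that have an index form a group $\Lambda_U$. A \emph{configuration} is a nonnegative integer vector of index $1$. We identify these objects for different sets $U$ by means of bijections.

A trace is \emph{standard} if its block is. Two kinds of standard traces will be needed.
\begin{itemize}
\item A \emph{slot} for a target $w$ with support $U$ is obtained by inserting $s$ new single letters into $w$. It covers only $w$, and $w$ has $\binom ns$ slots. Comparing excesses shows that every other standard trace is idle.
\item A \emph{corrector} for a $U$-test $u$ is obtained by inserting $xx$ into one gap of $u$, with $x$ new, and then inserting $s-1$ new single letters anywhere. Since $u$ has a single letter, this block is standard of level $m$. The trace is idle, and its residue is $-1$ at $u$ and $0$ at all other $U$-tests. There are $t\binom n{s-1}$ correctors for $u$.
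\end{itemize}
Thus uncovered targets can be covered by adding slots, after which any residues can be reached by adding correctors. For each trace $\tau$, fix in this way a configuration $y_\tau$ consisting of $\tau$ together with slots and correctors.

\begin{lem}\label{generate}
The configurations generate $\Lambda_U$.
\end{lem}

\begin{IEEEproof}
Let $x\in\Lambda_U$. Adding integer multiples of the $y_\tau$, we may assume that $x$ involves only standard traces and is nonnegative on slots. Its slots then split into groups with one slot for each target. Complete each group by correctors and subtract the resulting configurations. What remains is a vector $z$ of index $0$ on idle traces. Let $y$ be a configuration plus a large multiple of $s+1$ times the sum of all idle traces. Then both $y$ and $y+z$ are configurations.
\end{IEEEproof}

\subsection{Averages of Configurations}

A vector is \emph{uniform} if its entry at a trace depends only on the pattern of the block. A \emph{fractional cover} is a nonnegative rational combination of traces that covers each target with support $U$ exactly once. The vector $x^*$ with entry $1/\binom ns$ at each standard trace, and $0$ elsewhere, is a uniform fractional cover.

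\begin{lem}\label{capacity}
Every fractional cover $x$ sufficiently close to $x^*$ is a rational convex combination of configurations.
\end{lem}

\begin{IEEEproof}
First suppose that $x$ involves only standard traces. Choose one slot for each target independently, with the probabilities given by $x$. For a $U$-test $u$, let $Y_u\in\{0,\ldots,s\}$ be the number of correctors needed to reach the residue $t(q-m)$. We claim that for $x=x^*$,
\begin{equation}\label{supply}
\mathbb E\,Y_u<\frac{st}{t+1}=t\binom n{s-1}\Big/\binom ns .
\end{equation}
The right side is the total weight in $x^*$ of the correctors for $u$.

Let $w$ be obtained from $u$ by replacing a single letter $a$ with $aa$. Let $d$ be the number of letters between these two entries in the slot chosen for $w$. Each of these $d$ letters yields two insertions into $u$, and each other inserted letter yields one. So the slot has residue $s+d$ at $u$. The probabilities
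\[
\Pr(d=j)=\binom{s-j+t-1}{t-1}\Big/\binom ns\qquad(0\le j\le s)
\]
are strictly decreasing, and $\mathbb E\,d=s/(t+1)$ by symmetry among the gaps. Given all other slots, $Y_u\equiv d+R\pmod{s+1}$ for some constant $R$. By the rearrangement inequality, the conditional mean of $Y_u$ is at most $\mathbb E(s-d)=st/(t+1)$. Equality requires $Y_u=s-d$ for all $d$, which forces $s=1$ and $R$ odd.

If $s=1$, then $t\ge3$, so $u$ has a letter $b\ne a$. Replace one occurrence of $b$ in $u$ with $bb$. A slot for this target has residue $1$ at $u$ if its new letter comes first, and residue $0$ if that letter lies between these two entries. Hence $R$ is even with positive probability. This proves (\ref{supply}).

By continuity, for $x$ near $x^*$ the mean of $Y_u$ is less than the weight in $x$ of the correctors for $u$. Add $Y_u$ such correctors, chosen with probabilities proportional to $x$. We get a random configuration whose mean equals $x$ on slots and is at most $x$ on idle traces. Any nonnegative multiple of $s+1$ copies of an idle trace may be added to a configuration. Doing so with suitable probabilities makes the mean equal to $x$.

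In general write $x=\sum_\tau x(\tau)y_\tau+(1-\sum_\tau x(\tau))x'$, with both sums over the nonstandard traces. Then $x'$ is a fractional cover near $x^*$ on standard traces, and the first case applies.
\end{IEEEproof}

\begin{prop}\label{list}
There is a finite list of configurations that generates $\Lambda_U$ and whose sum is uniform with all entries positive.
\end{prop}

\begin{IEEEproof}
Choose a block $c_\pi$ of each pattern $\pi$ of level $m$, and consider the uniform vector with weights $\omega_\pi$. The number of times that it covers $w$ is the sum of the coefficients in $\sum_\pi\omega_\pi D(c_\pi)$ of the targets with the pattern of $w$. By Lemma~\ref{torsion}, the contribution of a nonstandard pattern to these numbers is a rational combination of the contributions of standard patterns. So we can give the nonstandard patterns small positive weights and compensate on the standard ones. This yields a uniform fractional cover $x^\circ$, with all entries positive, as close to $x^*$ as we wish.

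By Lemma~\ref{generate}, finitely many configurations generate $\Lambda_U$. Let $\bar y$ be their average. For small rational $\varepsilon>0$, Lemma~\ref{capacity} applies to $(x^\circ-\varepsilon\bar y)/(1-\varepsilon)$. Hence $x^\circ$ is a rational convex combination of configurations that include the generators. Clearing denominators gives the list.
\end{IEEEproof}

\section{Constructions of Tiles}

Fix an integer $q$ and a positive multiple $M$ of $s+1$. A \emph{signed hypergraph} is a finitely supported integer function $h$ on the subsets of $\Omega$ of size at most $t$. Put $\langle h\rangle=\sum_wh(\supp(w))\,w\in W$. We call $h$ \emph{balanced} if
\begin{equation}\label{balanced}
\sum_{x\notin S}h(S\cup\{x\})\equiv(q-|S|)\,h(S)\pmod M\qquad\text{whenever }|S|<t.
\end{equation}
Copies and integer combinations of balanced functions are balanced. A \emph{tile} is a balanced hypergraph $H$, viewed as a $0$--$1$ function, with $\langle H\rangle=D(\C)$ for some code $\C$. Its \emph{order} is the least size of an edge. The empty set is allowed as an edge.

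\subsection{The Basic Codes}

The following lemma is a form of the block spreading method of Wilson \cite{W74} and Blanchard \cite{Bla}.

\begin{lem}\label{spread}
Let $m\ge1$, and let $B_1,\ldots,B_k$ be subsets of size at least $m$ of a finite set $V$, with repetitions allowed. Suppose that each pair $(i,U)$, where $U$ is an $m$-subset of $B_i$, has a label $j(i,U)\in[\lambda]$. Then there are a finite set $K$, pairwise disjoint nonempty sets $A_{U,1},\ldots,A_{U,\lambda}\subseteq K^U$ for each $m$-subset $U$ of $V$, and sets $Y_i\subseteq K^{B_i}$, such that:
\begin{enumerate}
\item restriction to $U\subseteq B_i$ maps $Y_i$ bijectively onto $A_{U,j(i,U)}$;
\item two different members of the disjoint union of the $Y_i$ agree in at most $m$ points.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Fix a prime $p>\lambda$. Let $K$ be a large finite field of characteristic $p$, with absolute trace $\Tr$. Choose distinct $a_x\in K$ for $x\in V$ so that, for each $x$, the elements
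\[
\theta_{U,x}=\prod_{y\in U\setminus\{x\}}(a_x-a_y)^{-1}\qquad(x\in U,\ |U|=m)
\]
are linearly independent over $\bbF_p$. This is possible because each of the finitely many nontrivial combinations is a nonzero rational function of the $a_y$. The functionals $\psi_U(z)=\Tr(\sum_{x\in U}\theta_{U,x}z_x)$ are then linearly independent over $\bbF_p$. Put $A_{U,j}=\{z\in K^U:\psi_U(z)=j\}$, and choose $z_i\in K^{B_i}$ with $\psi_U(z_i)=j(i,U)$ for all $U\subseteq B_i$.

Identify a polynomial $g$ with the vector $(g(a_x))_x$. If $\deg g<m$, then $\sum_{x\in U}\theta_{U,x}g(a_x)$ is the coefficient of $X^{m-1}$ in $g$. Let $Y_i$ consist of all $z_i+g$ for which $\deg g<m$ and this coefficient has trace zero. Interpolation gives 1), and also 2) within each $Y_i$.

Since $\sum_{x\in U}\theta_{U,x}a_x^m=\sum_{x\in U}a_x$, we may add $\eta_iX^m$ to $z_i$ whenever $\Tr(\eta_ia_x)=0$ for all $x$. There are at least $|K|/p^{|V|}$ such $\eta_i$. For $i'<i$ and an $(m+1)$-subset of $B_i\cap B_{i'}$, at most one of them makes $z_i-z_{i'}$ a polynomial of degree less than $m$ on that subset. Choosing the $\eta_i$ in turn gives 2).
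\end{IEEEproof}

We regard $y\in Y_i$ as the copy $\{(x,y_x):x\in B_i\}$ of $B_i$ in $V\times K$, and call it a \emph{lift}.

\begin{prop}\label{basic}
For each $m\in[t]$ there are a code $\B_m$ of blocks of level $m$ and a balanced hypergraph $h_m$ with the following properties.
\begin{enumerate}
\item Two blocks of $\B_m$ share at most $m$ letters, and every pattern of level $m$ occurs.
\item For each $m$-set $U$, the vector $\tr_U(\B_m)$ is zero or a configuration. The configurations that occur generate $\Lambda_U$.
\item The least size of an edge of $h_m$ is $m$, and $\langle h_m\rangle-D(\B_m)\in L_{m+1}$.
\end{enumerate}
\end{prop}

\begin{IEEEproof}
Let $|V|=n$. If each block on $V$ with pattern $\pi$, of level $m$ and rank $k$, is taken $\mu_\pi$ times, then each trace of $\pi$ occurs $\mu_\pi(n-m)!/(n-k)!$ times at each $m$-subset of $V$. After repeating the list in Proposition~\ref{list}, we can therefore choose the $\mu_\pi$ so that the traces at each $m$-set add up to the sum of the list. At each $m$-set, distribute the blocks containing it among the members of the list, and label them accordingly. Apply Lemma~\ref{spread} to their supports. The lifted blocks form a family $\B$ satisfying 1) and 2). It is a code, because a target common to two blocks would have rank $m$, and a configuration covers such a target only once.

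Let $G$ consist of the $m$-sets $U$ with $\tr_U(\B)\ne0$. Take a set $Z$ of new letters with $|Z|\equiv q-m\pmod M$. Let $h$ have the edges $U\cup J$ of size at most $t$, where $U\in G$ and $J\subseteq Z$. The vector $v=\langle h\rangle-D(\B)$ involves only targets of rank greater than $m$. So $Nv\in L_{m+1}$ for some $N\ge1$, by Lemma~\ref{torsion}. Let $x_1,\ldots,x_k$ be the letters of $\B$, and let $U$ consist of $m$ of them. At each $U$-test, both $\langle h\rangle$ and $D(\B)$ have residue $t(q-m)$ if $U\in G$, and $0$ otherwise. Hence $\Delta_Uv\in L_{m+1}$ by Proposition~\ref{local}(b). The same then holds for all larger $U\subseteq\{x_1,\ldots,x_k\}$.

Take an OA$(m,k,Q)$ on $k$ disjoint sets of new letters, with $MN\mid Q$. For each of its rows $y$, form the copies of $\B$ and $h$ in which $x_i$ is replaced by $y_i$ and $Z$ is kept. Let $\B_m$ and $h_m$ be the sums of these copies. Different copies of $\B$ share fewer than $m$ letters, so $\B_m$ is a code satisfying 1) and 2). Now sum (\ref{newton}) over the rows. The terms with $|U|\ge m$ lie in $L_{m+1}$, and each term with $|U|<m$ is repeated a multiple of $Q$ times. This proves 3).

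It remains to check (\ref{balanced}). If $S$ is an edge of $h_m$, then the left side is $|Z\setminus S|\equiv q-|S|$. Otherwise the left side is zero unless $|S\setminus Z|=m-1$. In that case it is a multiple of $Q$, since $S\setminus Z$ lies in $0$ or $Q$ rows, which contribute equally.
\end{IEEEproof}

\subsection{Extending a Code by One Level}

Negative blocks will be removed with trades. The two rounds in which we use them follow the splitting and elimination steps of Keevash \cite{Kshort}.

\begin{cons}\label{trade}
Let $c$ be a block of level $m$ with letters $x_1,\ldots,x_k$, where $k>m$. For a large prime $p$, take distinct $a_1,\ldots,a_k\in\bbF_p$, and put $g_S=\prod_{i\in S}(X-a_i)$ for each $m$-subset $S$ of $[k]$. Choose the $a_i$ so that, for each $j$, the values $g_S(a_j)$ with $j\notin S$ are distinct. For a polynomial $g$, let $c_g$ arise from $c$ by replacing each $x_i$ with the new letter $(i,g(a_i))$. The \emph{trade} consists of the two families
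\[
\Upsilon_0=\{c_g:\deg g<m\},\qquad \Upsilon_1=\{c_g:g\text{ is monic of degree }m\}.
\]
It has the following properties.
\begin{enumerate}
\item[(T1)] Two of its blocks share at most $m$ letters, and fewer than $m$ if they are in the same family.
\item[(T2)] The other blocks sharing $m$ letters with $c_0$ are the $c_{g_S}$. No two of them share a letter outside $c_0$.
\item[(T3)] $\tr_U(\Upsilon_1-\Upsilon_0)=0$ for every $m$-set $U$, and $D(\Upsilon_1-\Upsilon_0)\in L_{m+1}$.
\end{enumerate}
\end{cons}

\begin{IEEEproof}
The $a_i$ only have to avoid the zeros of a fixed nonzero polynomial. Counting roots gives (T1) and (T2). Both families are indexed by an OA$(m,k,p)$, so their traces agree. Apply (\ref{newton}) to $D(c)$. The terms with $|U|\le m$ have equal sums over the two arrays, and the others lie in $L_{m+1}$ by Proposition~\ref{local}(a).
\end{IEEEproof}

\begin{prop}\label{extend}
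Let $m\in[t]$. Let $\C$ be a code and $h$ a balanced signed hypergraph with $\langle h\rangle-D(\C)\in L_m$. Then there are a code $\C'\supseteq\C$ and a balanced $h'$, equal to $h$ on sets of size less than $m$, with $\langle h'\rangle-D(\C')\in L_{m+1}$.
\end{prop}

\begin{IEEEproof}
There is a signed family $\Phi$ of blocks of level $m$ with $\langle h\rangle-D(\C)-D(\Phi)\in L_{m+1}$. This relation is preserved if we add a copy of $\pm(\B_m,h_m)$ to $(\Phi,h)$, or a copy of $\pm(\Upsilon_1-\Upsilon_0)$ to $\Phi$. These moves keep $h$ balanced and do not change it on sets of size less than $m$. We use them to make $\C+\Phi$ a code. In every move, all letters that we do not prescribe are new.

\emph{Step 1: making the traces nonnegative.} Let $O$ be the set of letters of $\C$, $h$ and $\Phi$, and let $U$ be an $m$-subset of $O$. The vector $\tr_U(\Phi)$ covers a target with support $U$ exactly $h(U)-1$ times if it is in $D(\C)$, and $h(U)$ times otherwise. Let $y_U$ consist of one slot for each target of the second kind, together with correctors chosen so that $y_U-\tr_U(\Phi)$ has index $1-h(U)$. By Proposition~\ref{basic}, this difference is a signed sum of configurations occurring in $\B_m$. For each term, add a copy of $\B_m$ with that sign which has that configuration at $U$. Then, for each negative copy and each $m$-set $U'\ne U$ at which it has a configuration, add a positive copy with the same configuration at $U'$.

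When this has been done for all $U$, the trace vector is $y_U$ at each $U\subseteq O$, and is zero or a configuration at every other $m$-set. Hence:
\begin{quote}
$(*)$ All trace vectors of $\Phi$ are nonnegative, and each target of rank $m$ has coefficient at most one in $D(\C)+D(\Phi)$.
\end{quote}

\emph{Step 2: separating the blocks.} Enlarge $O$ to contain all letters used so far. A block of rank $m$ is determined by its trace, so its coefficient is nonnegative. We leave such blocks alone. Regard the rest of $\Phi$ as a list of blocks with signs $\epsilon=\pm1$. For each member, add $\epsilon(\Upsilon_1-\Upsilon_0)$ with that member as $c_0$, which cancels it. Call the resulting blocks $c_{g_S}$ \emph{near}. Each near block has exactly $m$ letters in $O$, and the other blocks just created have fewer. No two near blocks share a letter outside $O$.

By (T3) and $(*)$, we can match the negative near blocks injectively with positive near blocks having the same trace at the same $m$-subset of $O$. For each matched pair $(b^+,b^-)$, add $\Upsilon_1-\Upsilon_0$ with $c_0=b^+$ and $c_{g_S}=b^-$, where $S$ indexes their $m$ common letters. This cancels both blocks. Condition $(*)$ still holds, and we claim that:
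\begin{enumerate}
\item[(i)] each block shares at most $m$ letters with $O$ and with any other block;
\item[(ii)] each negative block shares fewer than $m$ letters with $O$ and with any other negative block.
\end{enumerate}
No negative near block remains. A block created for a pair $(b^+,b^-)$ meets $O$ only inside $b^+$, and it lies in $\Upsilon_0$ if it is negative. So the assertions about $O$ follow from (T1), as do those about two blocks of one trade.

Now let $c,c'$ come from different trades. Their common letters lie in $O$, unless one of them, say $c$, was created for a pair $(b^+,b^-)$, and $c'$ comes from the trade that created $b^+$ or $b^-$. In that case the common letters lie in $b^+$ or in $b^-$, respectively, and (i) follows from (T1). Suppose also that $c$ and $c'$ are negative. In the first case $c$ and $b^+$ belong to one family of a trade, and in the second case $c'$ and $b^-$ do. This gives (ii).

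\emph{Step 3: cancelling the negative blocks.} For each negative block, add a copy of $\B_m$ containing it. By (ii), the $m$-subsets of the negative blocks are all distinct and are not contained in $O$. Their trace vectors were therefore zero by (T3), and $(*)$ is preserved. Property (i) is preserved by Proposition~\ref{basic}. Now $\Phi$ has no negative block. By (i), a target shared by a block of $\Phi$ and another block of $\C+\Phi$ would have rank $m$, contrary to $(*)$. Hence $\C'=\C+\Phi$ is a code.
\end{IEEEproof}

\begin{prop}\label{tiles}
There is a tile of order $r$ for each $0\le r\le t$. The code of the tile of order $0$ can be required to contain any given code $\C_0$.
\end{prop}

\begin{IEEEproof}
For $r\ge1$, start with $(\B_r,h_r)$. For $r=0$, start with $\C_0$ and the family of all subsets of size at most $t$ of a set whose size is congruent to $q$ modulo $M$. This family is balanced, and $L_1=W$. In both cases apply Proposition~\ref{extend} for $m=r+1,\ldots,t$. Since $L_{t+1}=0$, we end with $\langle h\rangle=D(\C)$ for a code $\C$, so $h$ takes only the values $0$ and $1$. Its values on sets of size at most $r$ have not changed.
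\end{IEEEproof}

\section{Perfect Codes over Large Alphabets}

If the subsets of $\Sigma$ of size at most $t$ are partitioned into copies of tiles, then the union of their codes is perfect over $\Sigma$. We find such a partition one edge size at a time. The next lemma keeps the larger edges of different tiles apart. The vertex set of a tile is the union of its edges.

\begin{lem}\label{frame}
Let $H$ be a tile of order $r\ge1$. There are a nonempty $r$-graph $F$ and a family of copies of $H$ whose edges of size $r$ partition $F$, such that two copies share at most $r$ vertices, and every $r$-subset of the vertex set of a copy is an edge of $F$.
\end{lem}

\begin{IEEEproof}
Let $V$ be the vertex set of $H$, and take one copy of $H$ for each permutation of $V$. Each $r$-subset $U$ of $V$ is an edge of the same number $\lambda$ of copies. At $U$, give these copies the labels $1,\ldots,\lambda$ and all other copies the label $1$. Apply Lemma~\ref{spread} with every $B_i=V$. Let $F$ be the union of all the $A_{U,j}$, viewed as $r$-subsets of $V\times K$, and take all lifts of the copies.
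\end{IEEEproof}

\begin{thm}\label{embed}
Let $n>s\ge1$ with $(n,s)\ne(3,1)$, and let $\C_0$ be an $s$-deletion-correcting code of length $n$. There is an integer $q_0$ such that $\C_0$ is contained in a perfect code over every alphabet $\Sigma$ of size $q\ge q_0$ that includes its letters.
\end{thm}

\begin{IEEEproof}
If $t=1$, add the constant word on each unused letter. Let $t\ge2$.

Put $M_{t+1}=s+1$, and define $M_t,\ldots,M_1$ as follows. For each residue of $q$ modulo $M_{r+1}$, choose a tile $H_r$ of order $r$ for the modulus $M_{r+1}$, and let $F_r$ be given by Lemma~\ref{frame}. Let $M_r$ be a common multiple of $M_{r+1}$ and of all the numbers $r!\,g_i(F_r)$ so obtained. If all $(r-1)$-sets of an $r$-graph have degree divisible by $M_r$, then that $r$-graph is $F_r$-divisible. Indeed, $r-i$ times the degree of an $i$-set is the sum of the degrees of the $(r-1)$-sets containing it. Finally, for each residue of $q$ modulo $M_1$, choose a tile $H_0$ of order $0$ for the modulus $M_1$ whose code contains $\C_0$. Only finitely many tiles have been chosen, so the implied constants below do not depend on $q$.

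For $r=0,1,\ldots,t$ we construct edge-disjoint copies of $H_0,\ldots,H_r$ in $\Sigma$ such that every set of size at most $r$ is an edge of one of them, and every $r$-set lies in $O(1)$ of their vertex sets. For $r=0$, take one copy of $H_0$ that keeps the letters of $\C_0$.

Suppose that stage $r-1$ is complete. Let $G$ consist of the $r$-subsets of $\Sigma$ not yet used as edges. Let $E$ consist of the $r$-sets contained in the vertex set of an earlier tile. Every $(r-1)$-set $S$ has degree $O(1)$ in $E$, and $G$ contains all $r$-sets outside $E$. Each earlier tile is balanced modulo $M_r$, and exactly one has $S$ as an edge. By (\ref{balanced}), the degree of $S$ in $G$ is congruent to
\[
(q-r+1)-(q-r+1)=0\pmod{M_r}.
\]
Thus $G$ is $F_r$-divisible.

We first cover the edges $e\in G\cap E$, one after another. Map a fixed edge of $F_r$ onto $e$. Choose uniformly at random an extension to an embedding of $F_r$ whose other edges avoid $E$ and all previously chosen copies. Stop if some $(r-1)$-set lies in the vertex sets of $\sqrt q$ chosen copies. Until then, the forbidden $r$-sets have degree $O(\sqrt q)$ at each $(r-1)$-set, so at least half of all extensions are allowed.

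Fix an $(r-1)$-set $S$. There are $O(q^i)$ edges $e\in E$ with $|S\setminus e|=i$, and the copy chosen for such an edge contains $S$ with conditional probability $O(q^{-i})$. These bounds add up to at most a constant $A$. Hence $S$ lies in $a=\lceil\sqrt q\,\rceil$ copies with probability at most $A^a/a!$. By the union bound over $S$, for large $q$ the process can be completed without stopping.

The rest of $G$ is disjoint from $E$, is $F_r$-divisible, and has degree $q-O(\sqrt q)$ at each $(r-1)$-set. Theorem~\ref{gklo} decomposes it into copies of $F_r$. We have now partitioned $G$ into copies of $F_r$, each with at most one edge in $E$. Replace each of them by its copies of $H_r$ from Lemma~\ref{frame}.

Two new tiles share at most $r$ vertices if they come from one copy of $F_r$, and fewer than $r$ otherwise. A new tile shares at most $r$ vertices with an earlier tile, since otherwise its copy of $F_r$ would have two edges in $E$. So the tiles remain edge-disjoint. The new tiles whose vertex sets contain a given $r$-set all come from one copy of $F_r$, so there are $O(1)$ of them. This completes stage $r$. After stage $t$, the codes of the tiles form the required perfect code.
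\end{IEEEproof}

Levenshtein \cite{L92} constructed a perfect single-deletion-correcting code of length three for every $q$. Together with the case $\C_0=\emptyset$ of Theorem~\ref{embed}, this settles the existence problem over large alphabets.

\begin{thm}\label{main}
For every $n\ge2$ there is an integer $q_0(n)$ such that a perfect $q$-ary $s$-deletion-correcting code of length $n$ exists for all $1\le s<n$ and all $q\ge q_0(n)$.
\end{thm}

\begin{rem}\label{exception}
Theorem~\ref{embed} is false for $(n,s)=(3,1)$. Given a perfect code, draw an arc $x\to y$ for each codeword $xxy$ or $yxx$ with $x\ne y$. Each outdegree is at most one, because $xx$ is covered only once. A letter occurs in $2(q-1)$ targets of rank two. The codeword of an arc at this letter covers one of them, and any other codeword covers an even number. So each total degree is even, and each indegree is at least the corresponding outdegree. Summing over all letters shows that they are equal. Hence the code $\{aab,ccb\}$ is contained in no perfect code.
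\end{rem}

\begin{rem}
For $t\ge2$, the codes in Theorem~\ref{main} are asymptotically of maximum size. A perfect code has at least $q^t/\binom ns$ words. In any code, a word with a repeated letter covers a target with a repeated letter, and every other word covers exactly $\binom ns$ targets. So no code has more than $q^t/\binom ns+\binom t2q^{t-1}$ words.
\end{rem}

\section{Conclusions}

We have shown that perfect deletion-correcting codes exist for every length and every number of deletions over all sufficiently large alphabets, and we have determined the parameters for which every code embeds in a perfect one. The proof treats the received words in order of their number of distinct letters. At each stage, codewords with one additional repeated letter adjust the congruences needed at the next stage. We have not estimated $q_0(n)$, and the argument gives no information about small alphabets. In particular, it does not decide when binary perfect codes correcting two or more deletions exist.

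\end{document}
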